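\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp uniform bounds on the optimality gap of Tailored Base-Surge
policies in dual-sourcing inventory systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Tailored Base-Surge (TBS) policy buys a constant amount from a slow, cheap
supplier and follows an order-up-to rule at a fast, expensive one. Xin and
Goldberg proved that the best such policy is asymptotically optimal as the slow
lead time grows, and Chen, Li and Xie recently proved that the convergence is
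exponential. Both results hold the demand distribution, the costs and the fast
lead time fixed.

We prove a guarantee that is uniform in all of these, and we show that it is
sharp. Let $\ell$ be the lead time difference, $\mu$ the mean demand, $c$ the
express premium, and $h,b$ the holding and backorder costs. In every instance
the best TBS policy costs at most
$\OPT+\frac{8c}{\ell}\big(\mu+(\frac1h+\frac1b)\OPT\big)$. We find the exact
asymptotic constant for each of the two error terms. The worst additive gap
over all demand distributions is asymptotic to $c\mu/(2\ell)$, and when
$\OPT/\mu\to\infty$ the worst relative gap is asymptotic to
$c/(\ell\,b\log(1+h/b))$. For a fixed demand distribution with finite variance,
the worst relative gap over all fast lead times has exact order $\ell^{-2}$.
The proofs combine a convex-order bound on the inventory position of an
arbitrary policy with the Wiener--Hopf factorization of a random walk.
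\end{abstract}

\section{Introduction}
Many firms replenish a product from a regular source, which is cheap and slow,
and from an express source, which is fast and costly. An optimal policy has a
simple form when the two lead times differ by one period \citep{Fukuda64}. For
larger differences it depends on the whole pipeline of outstanding orders
\citep{Whittemore77}, and dynamic programming soon becomes impractical. Research
has therefore concentrated on heuristics, such as the dual index policies of
\citet{Veera08} and their generalizations \citep{Sheopuri10}.

The simplest of these heuristics is the \emph{Tailored Base-Surge} (TBS) policy
of \citet{Allon10}. It places the same regular order in every period and covers
shortfalls by ordering up to a fixed level from the express source. Allon and
Van Mieghem conjectured that it works best when the lead time difference is
large. \citet{JSS} supported the conjecture numerically, and analytically for
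demand of a special form.

\citet{XG} proved that the best TBS policy is asymptotically optimal as the
regular lead time $L$ grows with the express lead time $L_0$ fixed. Their
Theorem~1 gives a cost ratio below $1+\epsilon$ once
$L>\epsilon_0^{-2}+Y_0\epsilon^{-2}$, and their proof gives a gap of order
$\log L/L$. The constants $\epsilon_0^{-2}$ and $Y_0$ depend on fine features of
the demand distribution and grow exponentially in $L_0$. Using a primal-dual
method, \citet{CLX} recently showed that for fixed $L_0$ the gap decays
exponentially in $L$. An exponential bound for constant orders in the
lost-sales model had been proved by \citet{XGlost}. On the negative side,
\citet{Hu26} gives demand distributions for which every TBS policy costs a
multiple of the optimum that grows linearly in $L$.

These results leave open how large the lead time difference must be for a given
accuracy. In particular, they do not say what can be guaranteed when only the
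mean demand is known, or when both lead times are long. Uniform constant-factor
guarantees are known for richer families of policies \citep{Hu26}, but those
factors do not tend to one.

\subsection{Our contributions}
We answer these questions with matching upper and lower bounds. Write
$\ell=L-L_0$.

Theorem~\ref{thm1} bounds the gap of the best TBS policy by an explicit multiple
of $1/\ell$. It holds for all lead times, all costs and every demand
distribution with finite mean. It replaces the lead time requirement of
\citet{XG} by a closed formula that is linear in $1/\epsilon$ and free of $L_0$.
Thus asymptotic optimality needs only a large lead time \emph{difference}.

Theorem~\ref{thm2} shows that the rate $1/\ell$ is optimal and identifies the
exact worst-case constant for each of the two terms in Theorem~\ref{thm1}. For
instance, the worst gap over all demand distributions with mean $\mu$ is
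asymptotic to $c\mu/(2\ell)$, whatever the holding cost, the backorder cost and
the (fixed) express lead time.

Theorem~\ref{thm3} treats a fixed demand distribution with finite variance. It
makes exponential convergence uniform in $L_0$, on the time scale
$(L_0+1)^{1/3}$, and shows that this scale is correct. The worst relative gap
over all $L_0$ then has exact order $\ell^{-2}$. By Theorems~\ref{thm2}
and~\ref{thm3}, no exponential bound can be uniform in the demand distribution
or in $L_0$.

We begin, as \citet{XGlost,XG} do, from the observation that a regular order is
independent of the demands that occur while it is in transit. We turn this into
a lower bound through an optimal stopping problem. The link between that
problem and the maximum of a random walk is due to \citet{DLT}, and an optimal
stopping argument also appears in the analysis of capped base-surge policies by
\citet{Hu26}. Our main new step shows that lowering the mean regular order by
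$O(1/\ell)$ makes up for the entire value of feedback in the regular orders.

\subsection{Outline of paper}
Section~\ref{sec-model} describes the model and states the results.
Sections~\ref{sec-pf1}, \ref{sec-pf2} and~\ref{sec-pf3} prove
Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}, and Section~\ref{sec-concl}
lists open problems. Supporting proofs and the two extremal examples are in the
technical appendix, Section~\ref{sec-app}.

\section{Model description, problem statement and assumptions}\label{sec-model}
We use the model of \citet{XG}. The demands $D_1,D_2,\ldots$ are i.i.d.\ copies
of a non-negative, non-constant random variable $D$ with finite mean $\mu$, and
unmet demand is backlogged. The lead times satisfy $L_0\ge0$ and $L>L_0+1$. As
in that paper, the regular unit cost is normalized to zero and the express unit
cost is $c>0$. A net inventory $y$ at the end of a period costs
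$G(y)=hy^++by^-$, where $h,b>0$. We set
\[
\ell=L-L_0,\qquad n=L_0+1,\qquad \beta=\frac{b}{h+b},\qquad
\bar h=\Big(\frac1h+\frac1b\Big)^{-1}=h\beta=b(1-\beta).
\]
The system starts with no outstanding orders and with a non-positive, integrable
net inventory that is independent of the demands.

In period $t$ a regular order $q^R_t\ge0$ and an express order $q^E_t\ge0$ are
placed before $D_t$ is observed. The \emph{expedited inventory position} $y_t$
is the net inventory plus all orders, including $q_t^E$, that arrive by period
$t+L_0$. With $q^R_k=0$ for $k\le0$,
\begin{equation}\label{dyn}
y_t=y_{t-1}-D_{t-1}+q^R_{t-\ell}+q^E_t .
\end{equation}
The net inventory at the end of period $t+L_0$ is $y_t-(D_t+\cdots+D_{t+L_0})$.
Let $\Lambda$ be a sum of $n$ copies of $D$, independent of each other and of
everything else, and let $H(y)=\E[G(y-\Lambda)]$. Then $H$ is convex, with right
derivative $H'(y)=(h+b)(\p(\Lambda\le y)-\beta)\in[-b,h]$. The long-run average
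cost of a policy $\pi$ and the optimal cost are
\[
C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E\big[cq^E_t+H(y_t)\big],
\qquad \OPT=\inf_\pi C(\pi).
\]
Our lower bounds on $\OPT$ hold for all non-anticipative policies, and our upper
bounds use policies that depend only on the current state. The results
therefore hold for either class.

\subsection{TBS policy}
For $\rho\in\mathbb R$ and $0\le k\le\infty$ define
\[
W^\rho_i=i\rho-\sum_{j=1}^iD_j,\qquad Z^\rho_k=\sup_{0\le i\le k}W^\rho_i,\qquad
M^\rho_k=\E[Z^\rho_k],\qquad \phi_\rho(\theta)=\E\big[e^{\theta(\rho-D)}\big].
\]
The TBS policy with parameters $\rho\in[0,\mu)$ and $S\in\mathbb R$ orders $\rho$
from the regular source in every period. It uses the express source only to
raise $y_t$ to $S$. Its cost is $c(\mu-\rho)+\E[H(S+Z^\rho_\infty)]$
\citep{JSS}. For an integrable random variable $X$, define the newsvendor cost
\[
N(X)=\min_{S\in\mathbb R}\E[H(S+X)] .
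\]
The cost of the best TBS policy, which does not depend on $L$, and its
optimality gap are
\[
C^*=\inf_{0\le\rho<\mu}\big\{c(\mu-\rho)+N(Z^\rho_\infty)\big\},
\qquad \Delta=C^*-\OPT\ge0 .
\]

\subsection{Main results}
\begin{theorem}\label{thm1}
For all lead times, costs and demand distributions,
\[
C^*-\OPT\le\frac{8c}{L-L_0}\left(\mu+\Big(\frac1h+\frac1b\Big)\OPT\right).
\]
\end{theorem}

Let $\eta_0=\min_z\E|D-z|$. Since $y_t$ is independent of the demands from
period $t$ on, $\OPT\ge N(0)\ge\bar h\eta_0$. This gives the following.

\begin{corollary}\label{cor1}
For all $L_0\ge0$ and $\epsilon>0$, we have $C^*/\OPT\le1+\epsilon$ whenever
\[
L-L_0\ge\frac{8c}{\epsilon}\Big(\frac1h+\frac1b\Big)\Big(1+\frac{\mu}{\eta_0}\Big).
\]
\end{corollary}

Some dependence on the demand distribution is unavoidable here, by the example
of \citet{Hu26}. Our next result gives the exact constants in the two extreme
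regimes of Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
Fix $b$, $h$ and $c$.
\begin{enumerate}[(i)]
\item For each fixed $L_0$, with the supremum taken over all demand
distributions,
\[
\lim_{\ell\to\infty}\ \ell\,\sup_D\frac{C^*-\OPT}{\mu}=\frac c2 .
\]
\item Along every sequence of instances $(D,L_0,L)$ with $\ell\to\infty$ and
$\OPT/\mu\to\infty$,
\[
\limsup\ \ell\Big(\frac{C^*}{\OPT}-1\Big)\le\frac{c}{b\log(1+h/b)},
\]
and equality holds for some such sequence.
\end{enumerate}
\end{theorem}

The example that attains (i) has $\OPT/\mu\to0$, so the first term of
Theorem~\ref{thm1} is within a factor of 16 of the best possible. By (ii), the
same is true of the second term whenever $b\ge h$, because then
$b\log(1+h/b)\le h\le2\bar h$.

\begin{theorem}\label{thm3}
Fix $b$, $h$, $c$ and a demand distribution with finite variance. There are
constants $K,\kappa>0$ such that for all $L_0$ and $L$, with $s=(L_0+1)^{1/3}$,
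\[
\frac{C^*}{\OPT}-1\le Ks^{-2}e^{-\kappa\ell/s},
\qquad\text{and}\qquad
\frac{C^*}{\OPT}-1\ge\kappa s^{-2}\ \text{ if }\ \ell\le\kappa s .
\]
Consequently $\sup_{L_0\ge0}(C^*/\OPT-1)$ lies between two positive multiples of
$\ell^{-2}$.
\end{theorem}

\section{Proof of Theorem \ref{thm1}}\label{sec-pf1}
We use four classical facts about random walks \citep{Feller,Asmussen,GP}.
\begin{enumerate}[(R1)]
\item Spitzer's identity: $M^\rho_k=\sum_{i=1}^k\E[(W^\rho_i)^+]/i$ for
$k\le\infty$. Moreover $M^\rho_\infty<\infty$ for $\rho<\mu$.
\item If $\theta>0$ and $\phi_\rho(\theta)\le1$, then
$\p(\sup_{i\ge k}W^\rho_i>z)\le\phi_\rho(\theta)^ke^{-\theta z}$.
\item Kingman's bound: if the steps of a random walk have mean $-d<0$ and
variance $v$, then its all-time maximum has mean at most $v/(2d)$.
\item The Wiener--Hopf factorization: let $W$ be a random walk, and let $\sigma$
be an independent geometric time on $\{0,1,\ldots\}$. Then
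$\max_{k\le\sigma}W_k$ and $\max_{k\le\sigma}W_k-W_\sigma$ are independent, and
the latter is distributed as $\max_{k\le\sigma}(-W_k)$.
\end{enumerate}

\subsection{Lower bound for the optimal cost}
For $r\le\mu$ and $a\in\mathbb R$ let
\[
u_r(a)=\sup_\tau\E[W^r_\tau-a;\ \tau\le\ell],
\]
where $\tau$ ranges over stopping times of $D_1,D_2,\ldots$ with values in
$\{0,\ldots,\ell\}\cup\{\infty\}$. The function $u_r$ is convex, and
$a^-\le u_r(a)\le\E[(Z^r_\ell-a)^+]$. Optional stopping gives
$u_r(a)+a\le\E[(a-W^r_\ell)^+]$. Hence $u_r(a)\to0$ as $a\to\infty$, and
$u_r(a)+a\to0$ as $a\to-\infty$. There is therefore a random variable $X_r$ with
\[
\E[X_r]=0,\qquad \E[(X_r-a)^+]=u_r(a)\quad\text{for all }a .
\]
Since $G(y)=(h+b)y^+-by$, every $X$ with mean zero satisfies
\begin{equation}\label{stoploss}
\E[H(m+X)]=(h+b)\,\E\big[(X-(\Lambda-m))^+\big]-b(m-\E[\Lambda]).
\end{equation}
In particular, $N$ is monotone in the convex order.

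The next proposition expresses that, on average over time, the centered
inventory position of any policy with mean regular order $r$ dominates $X_r$ in
the convex order. We prove it and the lemma after it in the appendix.

\begin{proposition}\label{prop-lb}
There is an $r\in[0,\mu]$ such that $\OPT\ge c(\mu-r)+N(X_r)$.
\end{proposition}

From now on $r$ denotes this value.

\begin{lemma}\label{lem-basic}
\begin{enumerate}[(i)]
\item If $Y\ge0$, then $N(X+Y)\le N(X)+h\E[Y]$. If $\E[X]=0$, then $N(X)\ge N(0)$
and $N(X)\ge\bar h\E[X^+]$.
\item For each $k\le\infty$, the map $\rho\mapsto N(Z^\rho_k)$ is continuous and
non-decreasing (on $\rho<\mu$ if $k=\infty$).
\item $N(Z^r_\ell)\le N(X_r)$.
\item $\p(Z^r_\ell>a+w)\le u_r(a)/w$ for all $a$ and all $w>0$, and
$M^r_\ell\le4u_r(0)$.
\item If $\theta,w>0$ and $\p(Z^r_\ell>w)e^{\theta(w+\mu)}\le\frac12$, then
$\phi_r(\theta)^\ell\le2e^{\theta w}$.
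\end{enumerate}
\end{lemma}

We have $C^*\le c(\mu-\rho)+N(Z^\rho_\infty)$ for every $\rho<\mu$, because
$Z^\rho_\infty=0$ when $\rho\le0$. Proposition~\ref{prop-lb} thus gives
\begin{equation}\label{master}
\Delta\le c(r-\rho)+N(Z^\rho_\infty)-N(X_r)\qquad\text{for all }\rho<\mu .
\end{equation}
If $r<\mu$, we may take $\rho=r$. Lemma~\ref{lem-basic}(i),(iii) and (R1) then
yield
\begin{equation}\label{tail}
\Delta\le N(Z^r_\infty)-N(Z^r_\ell)\le h\sum_{k>\ell}\frac{\E[(W^r_k)^+]}{k}.
\end{equation}
This already gives an explicit form of the exponential convergence established
by \citet{CLX}, which we record for later use.

\begin{corollary}\label{cor-exp}
Let $R=\mu+C^*/\bar h$ and $\gamma=\E[e^{-D/(12R)}]^2/\E[e^{-D/(6R)}]<1$. Then
$\phi_r(1/(6R))^\ell\le4$. If $\gamma^{\ell/2}\le\frac14$, then
$\Delta\le18hR\gamma^{\ell/2}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem-basic}(i) gives $u_r(0)\le R-\mu$. Take $w=4(R-\mu)$ and
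$\theta=1/(6R)$. Then $\p(Z^r_\ell>w)\le\frac14$ and
$e^{\theta(w+\mu)}\le e^{2/3}<2$, so Lemma~\ref{lem-basic}(v) gives the first
claim. Let $\lambda=\phi_r(\theta/2)$. Since $\lambda^2=\gamma\phi_r(\theta)$, we
have $\lambda^\ell\le2\gamma^{\ell/2}\le\frac12$, and in particular $r<\mu$. Now
apply (\ref{tail}), using $\E[(W^r_k)^+]\le12R\lambda^k/e$ and
$\sum_{k>\ell}\lambda^k/k\le2\lambda^\ell$.
\end{proof}

\subsection{Comparison with a smaller constant order}\label{sec-comp}
We now seek $\rho$ close to $r$ with $N(Z^\rho_\infty)\le N(X_r)$. In this
subsection $\Lambda$ may be any integrable random variable independent of the
demands. We assume that its distribution function is continuous. This can be
arranged by adding to $\Lambda$ an independent uniform variable on $[0,\delta]$,
which changes every value of $N$ by at most $\max(b,h)\delta$.

Fix $\rho<r$, and write $\eta=r-\rho$, $W=W^\rho$, $Z=Z^\rho_\infty$ and
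$M=\E[Z]$. Let $S$ attain $N(Z)$, and define
\[
x=\Lambda-S,\qquad \tau=\inf\{k\ge0:W_k>x\},\qquad \A=\{\tau<\infty\}=\{Z>x\}.
\]
The optimality of $S$ means that $\p(\A)=\beta$. By the strong Markov property,
$\E[Z-W_\tau;\A]=\beta M$. For $j\ge0$ let
\[
p_j=\p(j<\tau<\infty),\qquad P_j=\sum_{i<j}p_i=\E[\tau\wedge j;\A],\qquad
\Gamma_j=\E[W_\tau-W_j;\ j<\tau<\infty]\ge0 .
\]
The sequence $p_j$ is non-increasing, so $P_j$ is concave in $j$.

The first lemma weighs the gain from the extra drift $\eta$ against the loss from
stopping by time $j$.

\begin{lemma}\label{lem-dual}
For $0\le j\le\ell$, we have $N(X_r)-N(Z)\ge(h+b)(\eta P_j-\Gamma_j)$.
\end{lemma}

\begin{proof}
Fix $m$, condition on $\Lambda$, and put $a=\Lambda-m$. Consider the rule that
stops at $\tau$ if $\tau\le j$, and otherwise stops at $j$ if $W^r_j>a$. Its
payoff is at least $(W^r_{\tau\wedge j}-a)\mathbf 1_\A$ on every path. By
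(\ref{stoploss}) and $\p(\A)=\beta$,
\[
\E[H(m+X_r)]\ge(h+b)\E[W^r_{\tau\wedge j}-\Lambda;\A]+b\E[\Lambda],
\]
and the right side does not depend on $m$. On the other hand,
\[
N(Z)=(h+b)\E[S+Z-\Lambda;\A]-b(S+M-\E[\Lambda])
=(h+b)\E[W_\tau-\Lambda;\A]+b\E[\Lambda].
\]
Subtract, and use $W^r_{\tau\wedge j}=W_{\tau\wedge j}+\eta(\tau\wedge j)$.
\end{proof}

The second lemma bounds the losses $\Gamma_j$ on average over $j$. Part (b) is
needed only for Theorem~\ref{thm2}.

\begin{lemma}\label{lem-WH}
Let $\alpha=\ell/(\ell+1)$.
\begin{enumerate}[(a)]
\item $\sum_{j\ge0}\alpha^j\Gamma_j\le2\big(\mu+N(Z)/\bar h\big)(1+1/\ell)P_\ell$.
\item If $J\ge0$ and $\p(x\le J)\ge\beta+\epsilon'$ for some $\epsilon'>0$, then
$\sum_{j\ge0}\alpha^j(\Gamma_j-Jp_j)^+\le6(\mu+M)P_\ell/\epsilon'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(z)=\p(Z>z)$. The steps of $W$ are at most $\mu$, so $W$ overshoots any
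non-negative level by at most $\mu$. Hence
\begin{equation}\label{submult}
f(z+y)\le f(z)f(y-\mu)\quad(y,z\ge0),\qquad\int_0^\infty f(y-\mu)\,dy=\mu+M .
\end{equation}
The same overshoot bound and the Markov property give
\[
p_j=\E[f(x-W_j);\tau>j],\qquad
\Gamma_j\le\E[(x-W_j+\mu)f(x-W_j);\tau>j].
\]

Let $\sigma$ be independent of everything else, with
$\p(\sigma=j)=(1-\alpha)\alpha^j$ for $j\ge0$. Put
\[
Z^\circ=\max_{k\le\sigma}W_k,\qquad Q=x-Z^\circ,\qquad I=Z^\circ-W_\sigma,\qquad
g(q)=\E[f(q+I)].
\]
Then $\{\tau>\sigma\}=\{Q\ge0\}$ and $x-W_\sigma=Q+I$. By (R4), $I$ is independent
of $Q$. Therefore, for every $J\ge0$,
\begin{align}
(1-\alpha)\sum_j\alpha^jp_j&=\E[g(Q);Q\ge0]=:\Sigma,\notag\\
(1-\alpha)\sum_j\alpha^j(\Gamma_j-Jp_j)^+
&\le\E\big[\big((Q-J)^++I+\mu\big)f(Q+I);\,Q\ge0\big].\label{WH1}
\end{align}

By (R4), $I$ is the maximum of a geometrically killed walk. Restart that walk
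when it first exceeds $y\ge0$. This shows that, given $I>y$, the variable $I$
stochastically dominates $y$ plus a copy of $I$. Since $f$ is non-increasing,
(\ref{submult}) gives, for $q\ge0$,
\begin{equation}\label{gdecay}
\E[f(q+I);I>y]\le g(q+y)\le f(y-\mu)g(q).
\end{equation}
Integrating over $y$ yields $\E[If(q+I)]\le(\mu+M)g(q)$. The right side of
(\ref{WH1}) is thus at most
\begin{equation}\label{WH2}
\E[(Q-J)^+g(Q);Q\ge0]+(2\mu+M)\Sigma .
\end{equation}
Also, $P_j$ is concave and $\E[\sigma+1]=\ell+1$, so
\begin{equation}\label{WH3}
\frac{\Sigma}{1-\alpha}=\sum_j\alpha^jp_j=\E[P_{\sigma+1}]\le P_{\ell+1}
\le(1+1/\ell)P_\ell .
\end{equation}

(a) Take $J=0$. Since $g$ is non-increasing, $Q$ and $g(Q)$ are non-positively
correlated given $Q\ge0$. The first term of (\ref{WH2}) is therefore at most
$\E[Q\mid Q\ge0]\,\Sigma$. We have $Z\le Z^\circ+Z'$, where $Z'$ is the maximum of
the walk restarted at $\sigma$, a copy of $Z$ independent of $Q$. Hence
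$Q\le(x-Z)^++Z'$. As $\p(Q\ge0)\ge1-\beta$,
\[
\E[Q\mid Q\ge0]\le\frac{\E[(x-Z)^+]}{1-\beta}+M .
\]
Finally, $\E[(Z-x)^+]\ge\E[Z-W_\tau;\A]=\beta M$, so
\[
N(Z)=h\E[(Z-x)^+]+b\E[(x-Z)^+]\ge\bar h\Big(M+\frac{\E[(x-Z)^+]}{1-\beta}\Big).
\]
Thus (\ref{WH2}) is at most $2(\mu+N(Z)/\bar h)\Sigma$, and (\ref{WH3}) completes
the proof.

(b) We have $Q\le x$ and $\p(Q<0)\le\beta$. Hence $\p(0\le Q\le J)\ge\epsilon'$,
and so $\Sigma\ge\epsilon'g(J)$. By (\ref{gdecay}), the first term of (\ref{WH2})
is at most
\[
\int_0^\infty g(J+y)\,dy\le(\mu+M)g(J)\le(\mu+M)\Sigma/\epsilon' .
\]
Combine this with (\ref{WH2}) and (\ref{WH3}).
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{thm1}]
We first show that, for $\rho<r$,
\begin{equation}\label{key}
N(Z^\rho_\infty)>N(X_r)\quad\Longrightarrow\quad
(r-\rho)\ell\le8\big(\mu+N(Z^\rho_\infty)/\bar h\big).
\end{equation}
By smoothing $\Lambda$ and letting $\delta\to0$, it suffices to prove this in the
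setting of Section~\ref{sec-comp}. Lemma~\ref{lem-dual} then gives
$\Gamma_j>\eta P_j\ge\eta jP_\ell/\ell$ for all $j\le\ell$. Moreover,
\[
\sum_{j=1}^\ell j\alpha^j=\ell(\ell+1)\big(1-\alpha^\ell(1+\alpha)\big)
\ge\frac{\ell(\ell+1)}4 .
\]
Indeed, $\alpha^\ell(1+\alpha)=20/27$ for $\ell=2$. For $\ell\ge3$, the bound
$\alpha^{\ell+1/2}\le1/e$ gives
$\alpha^\ell(1+\alpha)\le7/(e\sqrt{12})<3/4$. Lemma~\ref{lem-WH}(a) now yields
\[
\frac{\eta(\ell+1)P_\ell}{4}<2\big(\mu+N(Z)/\bar h\big)\frac{(\ell+1)P_\ell}{\ell}.
\]
The strict inequality forces $P_\ell>0$, and (\ref{key}) follows.

Let $\rho^*=\sup\{\rho<r:N(Z^\rho_\infty)\le N(X_r)\}$. The set contains every
$\rho<0$, because $N(0)\le N(X_r)$. By (\ref{master}), $\Delta\le c(r-\rho^*)$. If
$\rho^*=r$ we are done. Otherwise, let $\rho\downarrow\rho^*$ in (\ref{key}). By
continuity, $N(Z^\rho_\infty)\to N(Z^{\rho^*}_\infty)\le N(X_r)\le\OPT$. Hence
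$(r-\rho^*)\ell\le8(\mu+\OPT/\bar h)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec-pf2}
We prove the two upper bounds here. The examples that attain them are in
Sections~\ref{sec-ex1} and~\ref{sec-ex2}. Both statements are invariant under a
change of the unit of demand.

\subsection{The additive gap}
Take $\mu=1$. The constants in $O(\cdot)$ may depend on $b,h,c,n$ and on a
parameter $\epsilon$ fixed below, but not on $D$ or $\ell$. Let
\[
\nu=\frac{3\log\ell}{\ell},\qquad \omega=(\ell\log\ell)^{-1/2},\qquad u=u_r(0).
\]

Suppose first that $\phi_r(\theta)\le1-\nu$ for some $\theta>0$. Then $r<1$, and
$\theta\ge\nu$ because $\phi_r(\theta)\ge1-\theta$. By (\ref{tail}),
\[
\Delta\le h\sum_{k>\ell}\frac{(1-\nu)^k}{\theta k}\le\frac{h}{\nu^2\ell^4}
=O(\ell^{-2}).
\]
We may therefore assume that
\begin{equation}\label{slow}
\phi_r(\theta)>1-\nu\qquad\text{for all }\theta>0 .
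\end{equation}
We show that the demand is then almost deterministic.

\begin{lemma}\label{lem-det}
Assume (\ref{slow}), and let $\theta_0=\frac13\log\ell$. For large $\ell$, we have
$u=O(\omega)$ and $\phi_r(\theta_0)^\ell\le e^{\theta_0/4}$. Moreover, for each
fixed $A$ and large $\ell$, we have $\p(|\Lambda-nr|>A\omega)=O(A^{-2})$, with an
implied constant that does not depend on $A$.
\end{lemma}

\begin{proof}
Suppose that $\theta>0$ satisfies $\phi_r(\theta)\le1+O(\nu)$. Let
$\xi=\max(r-D,-1/\theta)$, $v=\E[\xi^2]$ and $\omega_\theta=\sqrt\nu/\theta$. By
(\ref{slow}),
\[
v\le\frac{4e}{\theta^2}\,\E\big[(1-e^{\theta(r-D)/2})^2\big]
=\frac{4e}{\theta^2}\big(1-2\phi_r(\theta/2)+\phi_r(\theta)\big)
=O(\omega_\theta^2).
\]
For fixed $A$ and large $\ell$ we have $A\omega_\theta/n<1/\theta$. Therefore
\begin{equation}\label{conc}
\p(|\Lambda-nr|>A\omega_\theta)\le n\,\p(|\xi|>A\omega_\theta/n)=O(A^{-2}).
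\end{equation}
Fix $A$ so that this probability is at most $\frac12\min(\beta,1-\beta)$. Then
$H'\ge h/2$ to the right of $nr+A\omega_\theta$, and $H'\le-b/2$ to the left of
$nr-A\omega_\theta$. Since $\E|z+X_r|\ge u$ for every $z$,
\[
N(X_r)\ge N(0)+\tfrac12\bar h(u-A\omega_\theta).
\]
Now take $\rho=r-2\sqrt v$. The steps of $W^\rho$ are bounded above by copies of
$\xi-2\sqrt v$, which has mean at most $-\sqrt v$ and variance at most $v$. So
$M^\rho_\infty\le\sqrt v/2$ by (R3). Since $\Delta\ge0$, (\ref{master}) gives
\[
N(X_r)\le2c\sqrt v+N(0)+h\sqrt v/2 .
\]
The last two displays show that $u=O(\omega_\theta)$.

We apply this conclusion twice. We have $C^*\le c+N(0)\le c+bn$, so the number
$R$ of Corollary~\ref{cor-exp} is $O(1)$. The choice $\theta=1/(6R)$ is allowed
by that corollary, and it gives $u=O(\sqrt\nu)$. Then
$\p(Z^r_\ell>\frac18)e^{9\theta_0/8}\le8u\ell^{3/8}\to0$. By
Lemma~\ref{lem-basic}(v),
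$\phi_r(\theta_0)^\ell\le2e^{\theta_0/8}\le e^{\theta_0/4}$ for large $\ell$. We
may thus take $\theta=\theta_0$, for which $\omega_\theta$ is a constant multiple
of $\omega$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm2}(i)]
Fix $\epsilon\in(0,\frac14)$, and set
\[
j=\lceil2\epsilon\ell\rceil,\qquad
\eta=\frac{1+\epsilon}{2(1-\epsilon)(\ell-j)},\qquad
\rho_1=r-\frac\epsilon\ell,\qquad \rho_2=\rho_1-\eta .
\]
Let $e_k(\rho)=\E[(W^\rho_k)^+]/k$. This is non-increasing in $k$, because sample
means decrease in the convex order. We prove three inequalities:
\begin{align}
N(Z^{\rho_2}_\infty)&\le N(Z^{\rho_1}_j)+h\sum_{k>j}e_k(\rho_2),\label{iA}\\
N(X_r)&\ge N(Z^{\rho_1}_j)+(1-\epsilon)h\sum_{j<k\le\ell}e_k(\rho_1)-O(\omega^2),
\label{iB}\\
\sum_{k>j}e_k(\rho_2)&\le(1-\epsilon)\sum_{j<k\le\ell}e_k(\rho_1)+O(\omega^2).
\label{iC}
\end{align}
Together with (\ref{master}) they give $\Delta\le c(r-\rho_2)+O(\omega^2)$. Since
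$\omega^2=o(1/\ell)$,
\[
\limsup_{\ell\to\infty}\ \ell\sup_D\Delta\le
c\Big(\epsilon+\frac{1+\epsilon}{2(1-\epsilon)(1-2\epsilon)}\Big),
\]
and letting $\epsilon\to0$ proves the bound.

Inequality (\ref{iA}) follows from Lemma~\ref{lem-basic}(i),(ii) and (R1).

For (\ref{iB}), write $Z_k=Z^{\rho_1}_k$. By Lemma~\ref{lem-basic}(ii),(iii),
$N(X_r)\ge N(Z_\ell)$. Let $S$ attain $N(Z_\ell)$, so that
$\p(\Lambda\le S+Z_\ell)\ge\beta$. Lemmas~\ref{lem-basic}(iv) and~\ref{lem-det}
give $\p(Z_\ell>A\omega)=O(1/A)$ and $\p(|\Lambda-nr|>A\omega)=O(A^{-2})$. For a
large enough constant $A$, it follows that $S\ge nr-2A\omega$ and that
$H'(S+z)\ge(1-\epsilon)h$ for $z\ge3A\omega$. As $H'\ge-b$ everywhere,
\[
H(S+Z_\ell)-H(S+Z_j)\ge(1-\epsilon)h(Z_\ell-Z_j)
-3(h+b)A\omega\,\mathbf 1\{Z_\ell>Z_j\}.
\]
If $Z_\ell>Z_j$, then $Z^r_\ell>\epsilon j/\ell\ge2\epsilon^2$, an event of
probability $O(\omega)$. Taking expectations and using (R1) gives (\ref{iB}).

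For (\ref{iC}), let $\lambda_k=(1-\eta k/(1+\epsilon))^+$. By convexity,
$(y-\eta k)^+\le\lambda_ky^++(y-1-\epsilon)^+$ for all real $y$. Hence
\[
e_k(\rho_2)\le\lambda_ke_k(\rho_1)+\frac1k\E[(W^r_k-1-\epsilon)^+].
\]
Restart $W^r$ when it first exceeds $\epsilon$, at which time it is at most
$1+\epsilon$. This gives
\[
\E[(W^r_k-1-\epsilon)^+]\le\p(Z^r_k>\epsilon)M^r_k\le(M^r_k)^2/\epsilon .
\]
For $k\le24\ell$, subadditivity gives $M^r_k\le24M^r_\ell=O(\omega)$. The error
terms with $j<k\le24\ell$ therefore sum to $O(\omega^2)$. For $k>24\ell$, we use
Lemma~\ref{lem-det} and $\eta\ge1/(2\ell)$ to get
\[
e_k(\rho_2)\le\frac{\phi_r(\theta_0)^ke^{-\theta_0\eta k}}{\theta_0k}
\le\frac{\ell^{-k/(12\ell)}}{\theta_0k}.
\]
These terms sum to $O(\ell^{-2})$. Finally, $\lambda_k\le1-\epsilon$ for $k>j$, and
\[
\sum_{k\ge1}\lambda_k\le\frac{1+\epsilon}{2\eta}=(1-\epsilon)(\ell-j).
\]
Since $e_k(\rho_1)$ is non-increasing in $k$, it follows that
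$\sum_{k>j}\lambda_ke_k(\rho_1)\le(1-\epsilon)\sum_{j<k\le\ell}e_k(\rho_1)$. This
proves (\ref{iC}).
\end{proof}

\subsection{The relative gap}
Let $\kappa_0=b\log(1+h/b)=b\log(1/\beta)$ and $J=1/\kappa_0$. Scale each instance
so that $\OPT=1$. Then $\mu\to0$, and $n\to\infty$ because
$1\le C^*\le(c+bn)\mu$. It suffices to prove $\limsup\ell\Delta\le cJ$ along a
further subsequence of any given subsequence.

Let $y_0$ minimize $H$. Then $\bar h\E|\Lambda-y_0|\le N(0)\le1$, so we may assume
that $\Lambda-y_0$ converges weakly to some $\Lambda_\infty$. Let $[y_-,y_+]$ be
the set of its $\beta$-quantiles, that is, the set of $y$ with
$\p(\Lambda_\infty<y)\le\beta\le\p(\Lambda_\infty\le y)$. The next lemma bounds the
length of the flat part of $H$ in the limit.

\begin{lemma}\label{lem-flat}
$y_+-y_-\le J$.
\end{lemma}

\begin{proof}
The variable $\Lambda-y_0$ is a sum of $n$ independent copies of $D-y_0/n$. Since
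$|n\mu-y_0|$ is bounded, $y_0/n\to0$. By the limit theorem for triangular arrays
\citep[Chapter XVII]{Feller}, $\Lambda_\infty$ is infinitely divisible, and its
L\'evy measure $\Pi$ is the vague limit of $n\,\p(D-y_0/n\in\cdot)$ away from
zero. In particular, $\Pi$ is concentrated on $(0,\infty)$.

Suppose that $d=y_+-y_->0$. The support of $\Lambda_\infty$ contains $y_-$ and
misses $(y_-,y_+)$, so there is no Gaussian component. The support is also closed
under adding any point of the support of $\Pi$, so $\Pi((0,d))=0$. Hence
$\Lambda_\infty$ is a constant $a\le y_-$ plus a compound Poisson variable whose
jumps are at least $d$. Its rate $\lambda$ satisfies
$e^{-\lambda}=\p(\Lambda_\infty=a)\le\beta$.

By Fatou's lemma, $\min_y\E[G(y-\Lambda_\infty)]\le1$. Removing an independent
summand from $\Lambda_\infty$ cannot increase this minimum, so we may reduce the
rate to $\log(1/\beta)$. Then $a$ is a $\beta$-quantile and hence a minimizer. The
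minimum equals $b\log(1/\beta)$ times the mean jump, so $\kappa_0d\le1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm2}(ii)]
Fix $\epsilon\in(0,1)$. Put $a_-=y_0+y_--\epsilon$ and $a_+=y_0+y_++\epsilon$, so
that $a_+-a_-\le J+2\epsilon$. There is an $\epsilon'>0$ such that eventually
\begin{equation}\label{quant}
\p(\Lambda\le a_-)\le\beta-\epsilon',\qquad\p(\Lambda\le a_+)\ge\beta+\epsilon' .
\end{equation}
Thus $H(y)\ge N(0)+(h+b)\epsilon'\dist(y,[a_-,a_+])$ for all $y$. On the other
hand, $N(X_r)\le C^*\le N(0)+c\mu$. If $m$ attains $N(X_r)$, it follows that
$\E[\dist(m+X_r,[a_-,a_+])]\to0$. Hence $m\ge a_--o(1)$ and $u_r(a_+-m)\to0$, and
therefore $u_r(J+3\epsilon)\to0$.

By Lemma~\ref{lem-basic}(iv),(v), for every fixed $\theta$ we eventually have
$\phi_r(\theta)^\ell\le2e^{\theta(J+4\epsilon)}$. Set
\[
\eta=\frac{J+5\epsilon}{(1-\epsilon)\ell},\qquad\rho=r-\eta .
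\]
For every fixed $\theta\ge(\log2)/\epsilon$ we eventually have
$\phi_\rho(\theta)\le1$, and then $M^\rho_\infty\le1/\theta$ by (R2). Thus
$M^\rho_\infty\to0$.

Now smooth $\Lambda$ with $\delta=\ell^{-2}$, and use the notation of
Section~\ref{sec-comp}. Smoothing changes $N$ by $O(\ell^{-2})$. It does not change
the weak limit, so (\ref{quant}) still holds eventually, after decreasing
$\epsilon'$ if necessary. Since $\p(\Lambda<S+Z)=\beta$ and $\E[Z]\to0$, we
eventually have $S\ge a_--\epsilon$. Therefore
$\p(x\le J+3\epsilon)\ge\p(\Lambda\le a_+)\ge\beta+\epsilon'$.

Lemma~\ref{lem-WH}(b) now gives
$\sum_j\alpha^j(\Gamma_j-(J+3\epsilon)p_j)^+\le o(1)P_\ell$. There are at least
$\epsilon\ell$ integers $j\in[(1-\epsilon)\ell,\ell]$, and $\alpha^j\ge1/e$ for each
of them. For one of these $j$, eventually,
\[
\Gamma_j\le(J+3\epsilon)p_j+o(1)\frac{P_\ell}{\ell}
\le\big(J+3\epsilon+o(1)\big)\frac{P_j}{j}\le\eta P_j .
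\]
Lemma~\ref{lem-dual} and (\ref{master}) yield $\Delta\le c\eta+O(\ell^{-2})$.
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec-pf3}
In this section $K$ and $\kappa$ denote positive constants that depend only on
$D,b,h,c$ and may change from one occurrence to the next. Recall that
$s=n^{1/3}$. For bounded $n$, the upper bound follows from
Corollary~\ref{cor-exp}, and the lower bound is vacuous if $\kappa$ is small. We
therefore assume that $n$ is large.

\subsection{Preliminary estimates}
Let $y_0$ minimize $H$. The central limit theorem and Chebyshev's inequality give
\[
\kappa\sqrt n\le N(0)\le K\sqrt n,\qquad|y_0-n\mu|\le K\sqrt n,\qquad
\E[(W^\mu_k)^+]\ge\kappa\sqrt k\quad(k\ge1).
\]
Let $w_0$ be the maximal span of $D$ if $D$ is lattice, and let $w_0=1$ otherwise.
The local limit theorems of Gnedenko and Stone \citep{GK,Stone} state that,
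uniformly in $y$,
\[
\p(y<\Lambda\le y+w_0)=w_0\varphi_n(y)+o(n^{-1/2}),
\]
where $\varphi_n$ is the normal density with the mean and variance of $\Lambda$. So
this probability is at most $K/\sqrt n$ for all $y$, and at least $\kappa/\sqrt n$
when $|y-y_0|\le2\sqrt n$. Let $\Psi(z)=\int_0^{|z|}\min(t,\sqrt n)\,dt$. Summing
these estimates and then integrating $H'$ gives, for all $z$,
\begin{equation}\label{curv}
|H'(y_0+z)|\le\frac{K(1+|z|)}{\sqrt n},\qquad
\frac{\kappa\Psi(z)-K}{\sqrt n}\le H(y_0+z)-N(0)\le\frac{K(1+z^2)}{\sqrt n}.
\end{equation}
If $\E[X]=0$, then $\E|z+X|\ge\E[X^+]$ for all $z$. Jensen's inequality therefore
gives
\begin{equation}\label{curv2}
N(X)-N(0)\ge\big(\kappa\Psi(\E[X^+])-K\big)/\sqrt n .
\end{equation}

Next, $\phi_\mu(\theta)\le e^{K\theta^2}$ for $0\le\theta\le1$, because $\mu-D$ is
bounded above and has finite variance. Let $0<d\le1$ and $\rho\le\mu-d$, and put
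$Y_k=(\sup_{i\ge k}W^\rho_i)^+$. Applying (R2) with $\theta=\kappa d$ gives
$\p(Y_k>z)\le e^{-\kappa dz-\kappa d^2k}$ for $z\ge0$. Hence
\begin{equation}\label{Ymom}
\E[Y_k+Y_k^2]\le Kd^{-2}e^{-\kappa d^2k}.
\end{equation}
Taking $d=s^{-1/2}$, $\rho=\mu-d$ and $k=0$, and using (\ref{curv}), we obtain
\begin{equation}\label{Cstar}
C^*\le cd+\E[H(y_0+Z^\rho_\infty)]\le N(0)+Ks^{-1/2}.
\end{equation}
Both $\OPT$ and $C^*$ thus lie between two positive multiples of $\sqrt n=s^{3/2}$.
It remains to prove that $\Delta\le Ks^{-1/2}e^{-\kappa\ell/s}$, and that
$\Delta\ge\kappa s^{-1/2}$ when $\ell\le\kappa s$.

\subsection{Upper bound}
Let $A$ be a large constant. If $\ell<As$, the bound follows from (\ref{Cstar}) and
$\OPT\ge N(0)$. Suppose that $\ell\ge As$. Since $N(X_r)\le C^*$, inequalities
(\ref{curv2}) and (\ref{Cstar}) give $\Psi(u_r(0))\le Ks$, and hence
$u_r(0)\le K\sqrt s$. For $k=\lceil As\rceil\le\ell$ we also have
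\[
u_r(0)\ge\E[(W^r_k)^+]\ge\kappa\sqrt k-k(\mu-r).
\]
If $A$ is large enough, these two bounds imply $\mu-r\ge\kappa s^{-1/2}$.

Since $Z^r_\ell\ge0$, some $S\le y_0$ attains $N(Z^r_\ell)$. Take $\rho=r$ in the
definition of $Y_\ell$. If $Z^r_\infty>Z^r_\ell$, then $Z^r_\infty=Y_\ell$. By
(\ref{tail}), (\ref{curv}) and (\ref{Ymom}),
\[
\Delta\le\E\big[H'(y_0+Z^r_\infty)(Z^r_\infty-Z^r_\ell)\big]
\le\frac{K}{\sqrt n}\E[Y_\ell+Y_\ell^2]\le Ks^{-1/2}e^{-\kappa\ell/s}.
\]

\subsection{Lower bound}
Consider a TBS policy with regular order $\rho$. If $\mu-\rho\ge s^{-1/2}$, it costs
at least $N(0)+cs^{-1/2}$. Suppose instead that $\mu-\rho<s^{-1/2}$. For every $k$,
$Z^\rho_\infty$ is at least $W^\rho_k$ plus an independent copy of $Z^\rho_\infty$.
Jensen's inequality gives
\[
\E[(Z^\rho_\infty-M^\rho_\infty)^+]\ge\E[(W^\rho_k)^+]\ge\kappa\sqrt k-ks^{-1/2}.
\]
If $k$ is a suitably small multiple of $s$, the right side is at least
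$\kappa\sqrt s$. By (\ref{curv2}), the policy again costs at least
$N(0)+\kappa s^{-1/2}$. Hence $C^*\ge N(0)+\kappa s^{-1/2}$.

Now consider the policy that uses only the regular source, with base-stock level
$y_0+\ell\mu$. For $t>\ell$, its position $y_t$ is distributed as $y_0+W^\mu_\ell$.
By (\ref{curv}), $\OPT\le N(0)+K\ell s^{-3/2}$. Therefore
$\Delta\ge\kappa s^{-1/2}$ when $\ell/s$ is below a small enough constant.

The last claim of the theorem follows by maximizing the upper bound over $s$, and
by choosing $s=\lceil\ell/\kappa\rceil$ in the lower bound. \qed

\section{Conclusion}\label{sec-concl}
We proved a bound on the optimality gap of TBS policies that holds in every
instance. We also determined the worst-case rates of convergence when the demand
distribution, the express lead time, or both may vary with the lead time
difference.

Several questions remain. The constant 8 in Theorem~\ref{thm1} has not been
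optimized. Theorem~\ref{thm2} gives the exact constants only in the limit, and only
in the two extreme regimes. It would be useful to know the best bound for finite
$\ell$, and when $\OPT/\mu$ and $L_0$ are both unrestricted. Theorem~\ref{thm3}
identifies the order $\ell^{-2}$ but not its constant. Finally, the additive
worst case arises from demand that is nearly constant and occasionally drops to
zero. It is natural to ask whether a capped base-surge policy, which can cut its
regular order after such a drop, has a worst-case gap of smaller order.

\section{Technical Appendix}\label{sec-app}
\subsection{Proof of Proposition \ref{prop-lb}}
Let $\pi$ be a non-anticipative policy with finite cost. Since
$H(y)\ge\bar h(|y|-n\mu)$, we have $\sum_{t\le T}\E|y_t|=O(T)$. By (\ref{dyn}), all
orders are integrable. Write $m_t=\E[y_t]$ and $r_t=\E[q^R_{t-\ell}]$.

There is a sequence of horizons $T\to\infty$ along which
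$\sum_{t=T-\ell}^T\E|y_t|$ is bounded. By (\ref{dyn}), the numbers $r_t$ with
$T-\ell<t\le T$ are then bounded too. Pass to a subsequence along which the averages
of $m_t$ and $r_t$ over $t\le T$ converge, say to $m$ and $r$. Summing (\ref{dyn})
shows that the average of $\E[q^E_t]$ tends to $\mu-r$. In particular,
$r\in[0,\mu]$.

Fix $a$ and a stopping time $\tau$ as in the definition of $u_r$. For $t>\ell$, apply
$\tau$ to the reversed demand sequence $D_{t-1},D_{t-2},\ldots,D_{t-\ell}$. For
$k\le\ell$, iterating (\ref{dyn}) and dropping the express orders gives
\[
y_t\ge y_{t-k}+\sum_{i=0}^{k-1}q^R_{t-i-\ell}-\sum_{i=1}^kD_{t-i}.
\]
The position $y_{t-k}$ and the regular orders in this sum are all determined before
$D_{t-k}$ is observed. They are therefore independent of the event $\{\tau=k\}$,
which depends only on $D_{t-k},\ldots,D_{t-1}$. Hence
\[
\E[(y_t-a)^+]\ge\sum_{k=0}^\ell\E[y_t-a;\tau=k]
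\ge\E[W^0_\tau-a;\tau\le\ell]
+\sum_{k=0}^\ell\p(\tau=k)\Big(m_{t-k}+\sum_{i=0}^{k-1}r_{t-i}\Big).
\]
Average over $\ell<t\le T$. By the choice of horizons, the shifts of index do not
affect the limits. Taking the supremum over $\tau$, we get
\[
\liminf\frac1T\sum_{t\le T}\E[(y_t-a)^+]\ge u_r(a-m)
\]
along the subsequence. Now $H(y)=(h+b)\E[(y-\Lambda)^+]-b(y-\E[\Lambda])$. Integrate
the last display over $a=\Lambda$, using Fatou's lemma, and apply (\ref{stoploss}).
This yields
\[
C(\pi)\ge c(\mu-r)+\E[H(m+X_r)]\ge c(\mu-r)+N(X_r).
\]
Finally, $|u_r(a)-u_{r'}(a)|\le\ell|r-r'|$. By (\ref{stoploss}), the right side is
thus continuous in $r$, and it attains its minimum on $[0,\mu]$. \qed

\subsection{Proof of Lemma \ref{lem-basic}}
(i) The first claim follows from $H'\le h$, and the second from Jensen's inequality.
For the third, note that $G(y)\ge\bar h|y|$. Moreover $\E|z+X|\ge\E[X^+]$ for every
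$z$, because $\E[X^+]=\E[X^-]$.

(ii) Let $k$ be finite and $\rho<\rho'$. Then
$Z^{\rho'}_k-Z^\rho_k=\int_\rho^{\rho'}i(t)\,dt$, where $i(t)$ is the largest index
that attains $Z^t_k$. Lowering $D_j$ raises $W^t_j,\ldots,W^t_k$ by the same amount,
so it cannot lower $i(t)$. Thus $Z^{\rho'}_k-Z^\rho_k$ is a bounded non-increasing
function of $D_1,\ldots,D_k$. So is the indicator of the event
$B=\{Z^\rho_k-M^\rho_k>a\}$. Two non-increasing functions of independent variables
are non-negatively correlated \citep{Harris}. Hence
\[
\E[(Z^{\rho'}_k-M^{\rho'}_k-a)^+]\ge\E[Z^{\rho'}_k-M^{\rho'}_k-a;B]
\ge\E[Z^\rho_k-M^\rho_k-a;B]=\E[(Z^\rho_k-M^\rho_k-a)^+].
\]
Monotonicity now follows from (\ref{stoploss}). It extends to $k=\infty$ because
$Z^\rho_k\to Z^\rho_\infty$ in $L^1$. For continuity, note that
$|N(Z^{\rho'}_k)-N(Z^\rho_k)|\le\max(b,h)(M^{\rho'}_k-M^\rho_k)$ and that $M^\rho_k$
is finite and convex in $\rho$.

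In the remaining parts we drop the superscript $r$, and we write
$\tau_z=\inf\{k\ge0:W_k>z\}$.

(iii) Let $\tau=\tau_{a+M_\ell}$. By the strong Markov property,
\[
\E[(Z_\ell-M_\ell-a)^+]=\E[W_\tau+M_{\ell-\tau}-M_\ell-a;\tau\le\ell]
\le\E[W_\tau-a;\tau\le\ell]\le u_r(a).
\]
Now apply (\ref{stoploss}).

(iv) Stopping at $\tau_{a+w}$ shows that $u_r(a)\ge w\,\p(Z_\ell>a+w)$. If
$u_r(0)=0$, this gives $M_\ell=0$. Otherwise let $w=2u_r(0)$ and
$q=\p(Z_\ell>w)\le\frac12$. Restarting the walk at $\tau_w$ gives
$M_\ell\le(1-q)w+u_r(0)+qM_\ell$. Hence $M_\ell\le w+u_r(0)/(1-q)\le4u_r(0)$.

(v) We have $W_{\tau_w}\le w+\mu$ on $\{\tau_w\le\ell\}$. Restarting the walk at
$\tau_w$ gives
\[
\E[e^{\theta Z_\ell}]\le e^{\theta w}
+\p(Z_\ell>w)e^{\theta(w+\mu)}\E[e^{\theta Z_\ell}].
\]
The expectation is finite because $Z_\ell\le\ell\mu$. Hence
$\phi_r(\theta)^\ell\le\E[e^{\theta Z_\ell}]\le2e^{\theta w}$. \qed

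\subsection{Sharpness of Theorem \ref{thm2}(i)}\label{sec-ex1}
Nearly constant demand is also used by \citet{Hu26}, to show that TBS policies have
no constant-factor guarantee. Here we tune the probability of a drop to the lead
time.

Let $p=c/(2h\ell^2)$. Let $D=0$ with probability $p$ and $D=1$ otherwise, so that
$\mu\to1$. The policy that uses only the regular source, with base-stock level $L+1$,
has no backorders after an initial transient. It holds $(L+1)p$ units on average.
Hence
\[
\OPT\le hp(\ell+n)=(1+o(1))\frac{c}{2\ell}.
\]

Consider a TBS policy with regular order $1-d$, where $d>p$, and let
$Z=Z^{1-d}_\infty$. Suppose first that $d\ge1/(4\ell)$. With $D$ independent of $Z$,
the variable $Z$ has the same distribution as $(Z+1-d-D)^+$. Taking expectations
gives
\[
d-p=\E[(Z+1-d-D)^-]\le d\,\p(Z=0).
\]
So $\p(Z>0)\le4\ell p\le\beta$ for large $\ell$, and therefore
$\min_S\E[G(S+Z)]=h\E[Z]$. Conditioning on the event $\{\Lambda=n\}$ gives
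$N(Z)\ge(1-p)^nh\E[Z]$. If the first zero demand is $D_k$, then $Z\ge1-dk$. Hence
\[
\E[Z]\ge\sum_{k\ge1}p(1-p)^{k-1}(1-dk)^+\ge(1-4\ell p)\frac{p}{2d}-p .
\]
Uniformly in $d\ge1/(4\ell)$, the cost of the policy is thus at least
\[
cd+(1-o(1))\frac{hp}{2d}-(c+h)p\ge(1-o(1))\sqrt{2chp}=(1-o(1))\frac c\ell .
\]
If $d<1/(4\ell)$, then by Lemma~\ref{lem-basic}(ii) the value $N(Z)$ is at least its
value at $d=1/(4\ell)$. That value is at least $(1-o(1))2hp\ell=(1-o(1))c/\ell$.

Therefore $C^*\ge(1-o(1))c/\ell$, and $\Delta\ge(1-o(1))c/(2\ell)$. \qed

\subsection{Sharpness of Theorem \ref{thm2}(ii)}\label{sec-ex2}
Fix $A>0$. Let $n=\lceil\ell\log(1/\beta)/A\rceil$ and $p=1-\beta^{1/n}$, so that
$p\ell\to A$. Let $D=1$ with probability $p$ and $D=0$ otherwise. Then
$\p(\Lambda=0)=\beta$, so $H$ is constant on $[0,1]$, with value
$N(0)=bnp\to\kappa_0$. The slope of $H$ is $-b$ to the left of $0$. To the right of
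$1$ it is at least $(h+b)\p(\Lambda=1)\to\kappa_0$. Since
$N(0)\le\OPT\le N(0)+cp$, we have $\OPT\to\kappa_0$ and $\OPT/\mu\to\infty$.

Consider the following policy. It uses the express source only to raise $y_t$ to $0$.
It orders one unit from the regular source whenever $y_t=0$ and every earlier regular
order is already included in $y_t$. Then $y_t\in\{0,1\}$ for all $t$, and the mean
time between regular orders is at most $\ell+1/p$. Hence
\[
\OPT\le N(0)+cp-\frac{c}{\ell+1/p}.
\]

Next fix $\epsilon\in(0,\frac14]$, and let $Z=Z^{\epsilon p}_\infty$. By (R3),
$\E[Z]\le\frac23$, so $\p(Z\le1)\ge\frac13$. Also,
\[
\p(Z\ge3)\ge(1-p)^{\lceil3/(\epsilon p)\rceil}\to e^{-3/\epsilon}.
\]
For every $S$, one of the events $\{Z\le1\}$ and $\{Z\ge3\}$ forces
$\dist(S+Z,[0,1])\ge\frac12$. Thus $N(Z)-N(0)$ stays above a positive constant, and
it eventually exceeds $cp$. By Lemma~\ref{lem-basic}(ii), every TBS policy with
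regular order at least $\epsilon p$ then costs more than $N(0)+cp$. Every other TBS
policy costs at least $N(0)+c(1-\epsilon)p$. So $C^*\ge N(0)+c(1-\epsilon)p$
eventually.

Since $\epsilon$ is arbitrary,
\[
\liminf_{\ell\to\infty}\ \ell\Big(\frac{C^*}{\OPT}-1\Big)
\ge\frac{c}{\kappa_0}\cdot\frac{A}{A+1}.
\]
Letting $A\to\infty$ slowly with $\ell$ gives the required sequence. \qed

\end{document}
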